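\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
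\let\Re\relax \DeclareMathOperator{\Re}{Re}
\let\Im\relax \DeclareMathOperator{\Im}{Im}

\title[Components and convexity of imaginary projections]
{Imaginary projections: the number of components and convexity in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Imaginary projection, component of the complement, hyperplane arrangement,
higher convexity}

\begin{document}

\begin{abstract}
J\"orgens, Theobald and de Wolff proved that the complement of the closure of the
imaginary projection of a polynomial has finitely many components, all of them convex.
We sharpen both assertions. Among polynomials of degree $d$ in $n$ variables whose
hypersurface at infinity is reduced and has no cuspidal edges, the maximal number of
components is exactly $\sum_{k=0}^n\binom dk$, provided that $n\le 3$ or that $d$ is
large in terms of $n$. We also extend the convexity assertion to arbitrary closed
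analytic sets of every codimension, and we show that for hypersurfaces it holds
without passing to the closure.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial $f\in\C[\z]=\C[z_1,\ldots,z_n]$ is \emph{stable} if it has no zero in the
product of the open upper half-planes. To study such conditions geometrically,
J\"orgens, Theobald and de Wolff \cite{jtw} attached to $f$ its \emph{imaginary projection}
\[
  \I(f) \ = \ \{\Im(\z) \, : \, f(\z)=0\} \ \subseteq \ \R^n .
\]
Their main theorem \cite[Theorem 4.1]{jtw} says that $\R^n\setminus\overline{\I(f)}$ has
finitely many connected components and that each of them is convex. We write $N(f)$ for
their number.

The model for this theorem is the theory of amoebas, where the lattice points of the
Newton polytope bound the number of components \cite{fpt}. For imaginary projections,
suitable products of $d$ affine-linear polynomials have
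\[
  b_n(d) \ = \ \sum_{k=0}^n\binom dk
\]
components \cite[Corollary 4.5]{jtw}, and a sharp upper bound is asked for in
\cite[Section 7]{jtw}. J\"orgens and Theobald \cite{jt} found the sharp bound for
homogeneous polynomials, using Kummer's theorem that an irreducible form has at most one
pair of hyperbolicity cones \cite{kummer}. They left the inhomogeneous case open
\cite[Question 1.4]{jt}, see also \cite{gst}. A reduction to irreducible factors does
not help there, since one factor can already have many components.

In this paper, we determine the maximum in every dimension, for large degree and under a
condition at infinity which we call \emph{tameness}. It excludes multiple components and
cuspidal edges from the real zero sets of the top degree forms of the factors of $f$. It
allows arbitrary crossings and tangencies of smooth branches, and it does not restrict
the lower order terms of the factors. We prove that a tame polynomial of degree $d$ satisfies
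\[
  N(f) \ \le \ b_n(d) \qquad \text{if } n\le 3 \text{ or } d\ge (2n+1)^{n^2} ,
\]
see Theorem~\ref{th:count}. Thus hyperplane arrangements are extremal. In terms of the
Newton polytope, the leading term of our bound is a volume, as it is for amoebas, see
Corollary~\ref{co:newton}. We do not know whether tameness can be dropped.

The proof separates the components by hyperplanes that come from the real points at
infinity. These are analogous to the shell of a coamoeba \cite{ns}, but they move in
continuous families and can divide the set of components in many ways. The main step
shows that any $n$ independent divisions produce $n!$ solutions of one fixed polynomial
system, whose B\'ezout number is $n!\binom dn$.

We then turn to the convexity assertion. In codimension $k+1$, the appropriate notion is
the homological \emph{$k$-convexity} of Gromov \cite{gromov} and Henriques
\cite{henriques}. Henriques proved a weak form of it for amoebas, which was carried over
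to almost periodic mappings in \cite{fgs}, and Rashkovskii \cite{rashkovskii} proved a
local form. Bushueva and Tsikh \cite{bt} obtained the full property for amoebas of
complete intersections, and Nisse and Sottile \cite{ns} for coamoebas. By examples of
Adiprasito and Babaee \cite{ab}, it does not follow from the local form. We prove it for
the imaginary projection of every closed analytic set of pure codimension, with no
assumption of periodicity, growth or tameness, see Theorem~\ref{th:winding} and
Corollary~\ref{co:convex}. In particular, the components of $\R^n\setminus\I(f)$ itself
are convex.

Section~\ref{se:prelim} recalls the results we rely on. Section~\ref{se:structure}
studies the hyperplanes coming from infinity, and Section~\ref{se:count} uses them to
count components. Section~\ref{se:codim}, which is independent of these two sections,
treats higher codimension. Section~\ref{se:open} lists what remains open.

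\section{Preliminaries}\label{se:prelim}

Vectors are printed in bold, with $\z=\x+i\y$. We put
$\langle\ba,\z\rangle=\sum_j a_jz_j$ and $\z^2=\langle\z,\z\rangle$, without complex
conjugation. The complex and real zero sets of $f$ are $\V(f)$ and $\V_\R(f)$, and the
\emph{initial form} $\init(f)$ is the homogeneous part of $f$ of highest degree.
Throughout, $n\ge2$.

\subsection{Counting tools}

A family $F\subseteq\{+,-\}^{\cH}$ of sign vectors, indexed by a finite set $\cH$,
\emph{shatters} $S\subseteq\cH$ if every element of $\{+,-\}^S$ is the restriction of a
member of $F$.

\begin{prop}[Pajor \cite{pajor}]\label{pr:pajor}
The family $F$ shatters at least $|F|$ subsets of $\cH$.
\end{prop}

If $k$ affine functions on $\R^n$ realize all $2^k$ sign patterns, then their linear
parts are independent, and so $k\le n$. Indeed, no non-trivial linear combination of
them is constant, because each takes both signs.

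\begin{prop}[Poincar\'e--Miranda, see \cite{kulpa}]\label{pr:miranda}
Let $\delta_1,\ldots,\delta_n$ be continuous functions on $[-1,1]^n$ with
$\pm\delta_j\ge0$ on the facet where the $j$-th coordinate is $\pm1$. Then they have a
common zero.
\end{prop}

By B\'ezout's inequality, the number of isolated common zeros of $n$ polynomials in
$\C^n$ is at most the product of their degrees. If all their exponents lie in a polytope
$Q$, then at most $n!\vol(Q)$ of these zeros lie in $(\C^*)^n$ \cite{bernstein}.

\subsection{Higher convexity}

A set $X\subseteq\R^n$ is \emph{$k$-convex} if, for every affine subspace $L$ of dimension
$k+1$, the map $\widetilde H_k(X\cap L;\Z)\to\widetilde H_k(X;\Z)$ of reduced homology
groups is injective. For $k=0$ this says that the path components of $X$ are convex.

A reduced $k$-cycle $\gamma$ in an oriented $L$ has a \emph{winding number} about each
point $\p\in L$ outside its support $|\gamma|$, namely its class in
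$\widetilde H_k(L\setminus\{\p\};\Z)=\Z$. A reduced $k$-cycle in an open set
$U\subseteq L$ bounds in $U$ exactly when its winding number vanishes on $L\setminus U$,
see \cite[Lemma 2.7]{henriques}.

We also need Lelong's theorem \cite{lelong}. If $V$ is a closed analytic subset of pure
dimension $m$ in an open subset $T$ of $\C^n$, then its smooth locus has locally finite
volume in $T$, and $\int_V d\eta=0$ for every smooth $(2m-1)$-form $\eta$ with compact
support in $T$.

\section{The structure of imaginary projections at infinity}\label{se:structure}

We begin with the condition under which we count components.

\begin{definition}
A non-zero form $h\in\C[\z]$ is \emph{immersed} if there is a closed semialgebraic set
$B\subseteq\V_\R(h)$ of dimension at most $n-3$, invariant under scaling by $\R^*$, such
that at every point of $\V_\R(h)\setminus B$ the germ of $h$ is a product of pairwise
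coprime holomorphic germs with non-zero differentials. A polynomial is \emph{tame} if it
is a product of polynomials with immersed initial forms.
\end{definition}

For instance, $h$ is immersed if it is a product of pairwise coprime forms that define
smooth projective hypersurfaces, or if it is square-free and $\V(h)$ has normal crossings
at the general points of its codimension one singularities.

In the rest of this section, $f$ has degree $d$, the form $h=\init(f)$ is immersed, and
$N(f)\ge2$. Let $g$ be the homogeneous part of $f$ of degree $d-1$. A \emph{component}
always means a component of $\R^n\setminus\overline{\I(f)}$.

Call a local branch of $\V(h)$ at a real point \emph{real} if it is invariant under
conjugation. Let $M$ be the set of pairs consisting of a point of $\V_\R(h)\setminus B$
and a real branch at that point. Then $M$ is a real analytic manifold of dimension $n-1$,
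and the projection
\[
  \pi: M\to\R^n\setminus B
\]
is a proper immersion. Properness holds because a smooth branch that is not real at a
point is not real at nearby points either, by the identity theorem. Let $Z\subseteq\pi(M)$
be the set of points that lie on only one branch of $\V(h)$. Then $\pi^{-1}(Z)$ is open and
dense in $M$, and $\V_\R(h)\setminus Z$ is a semialgebraic cone with
\begin{equation}\label{eq:dim}
  \dim\left(\V_\R(h)\setminus Z\right) \ \le \ n-2 .
\end{equation}

For $\x\in Z$ we consider the affine-linear polynomial
\begin{equation}\label{eq:local}
  f_\x(\z) \ = \ \lim_{R\to\infty}R^{1-d}f(R\x+\z) \ = \
  \langle\nabla h(\x),\z\rangle+g(\x) .
\end{equation}
This is a localization at infinity in the sense of H\"ormander
\cite[Section 10.2]{hormander}. Near a point of a real branch, write $h=\varphi\psi$,
where $\varphi$ is real on $\R^n$, has non-zero gradient and defines the branch. Then
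$\I(f_\x)$ is the hyperplane
\begin{equation}\label{eq:hyperplane}
  E_\x \ = \ \left\{\y\in\R^n \, : \,
  \langle\nabla\varphi(\x),\y\rangle+\Im\big(g(\x)/\psi(\x)\big)=0\right\} .
\end{equation}
It is parallel to the tangent space of $Z$ at $\x$, and $E_{c\x}=E_\x$ for all $c\in\R^*$.

\begin{lemma}\label{le:separate}
No hyperplane $E_\x$ meets a component, and any two components are separated by some $E_\x$.
\end{lemma}

\begin{proof}
For a component $C$, the real translates of $f$ have no zero in $\R^n+iC$. By
\eqref{eq:local} and Hurwitz's theorem, neither has $f_\x$.

Let $C\neq C'$ be components. Choose $\p\in C$ and $\bv\in\R^n$ with $\p+\bv\in C'$ and
$h(\bv)\neq0$, and an open ball $U\subseteq C$ around $\p$ with $U+\bv\subseteq C'$. For
$(\x,\y)\in\R^n\times U$, the polynomial $t\mapsto f(\x+i\y+t\bv)$ has leading coefficient
$h(\bv)$ and no root with $\Im t\in\{0,1\}$. So its number of roots in the strip
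$0<\Im t<1$ does not depend on $(\x,\y)$. This number is positive, since otherwise the
connected open set $U+[0,1]\bv$ would avoid $\I(f)$.

By \eqref{eq:dim} and Sard's theorem, we can choose $\x$ so that the line $\x+\R\bv$
meets $\V_\R(h)$ only in $Z$, and transversally. Let $t_R$ be a root of
$f(R\x+i\p+t\bv)$ in the strip. Along a sequence $R\to\infty$, the numbers $t_R/R$
converge to a real root $\tau$ of $h(\x+\tau\bv)$. Put $\x_0=\x+\tau\bv\in Z$ and
$u_R=t_R-R\tau=o(R)$. Taylor expansion gives
\[
  0 \ = \ R^{1-d}f(R\x_0+i\p+u_R\bv) \ = \
  f_{\x_0}(i\p+u_R\bv)+O\left((1+|u_R|)^2/R\right) .
\]
Since $\langle\nabla h(\x_0),\bv\rangle\neq0$, the numbers $u_R$ converge to the root $u$
of $f_{\x_0}(i\p+u\bv)$, and $0\le\Im u\le1$. Thus $E_{\x_0}$ contains the point
$\p+(\Im u)\bv$ of the segment from $\p$ to $\p+\bv$.
\end{proof}

Each $E_\x$ divides the set of components into two parts. If both are non-empty, we call
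the partition a \emph{split}. Let $\cH$ be the finite set of splits that arise from points
of $Z$, and label the two parts of each $H\in\cH$ as $H^+$ and $H^-$. By
Lemma~\ref{le:separate}, a component is determined by its sign vector in $\{+,-\}^{\cH}$.

Let $K_H$ be the set of positive linear combinations of differences $\p-\q$, where $\p$
lies in a member of $H^+$ and $\q$ in a member of $H^-$. This is an open convex cone. If
$\x\in Z$ induces $H$, then the tangent space of $Z$ at $\x$ does not meet $K_H$.

\begin{lemma}\label{le:constant}
On each connected component of $M$, all points of $\pi^{-1}(Z)$ induce the same partition.
\end{lemma}

\begin{proof}
The partition is locally constant on $Z$, and it suffices to prove the claim near a given
point of $M$. There, the function $\Im(g/\psi)$ in \eqref{eq:hyperplane} is a quotient
$a/b$ of coprime real analytic germs on $M$. Their common zeros have codimension at least
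two, so removing them from a small ball in $M$ leaves a connected set $W$. The affine function
\[
  \y \ \mapsto \ b(\x)\langle\nabla\varphi(\x),\y\rangle+a(\x)
\]
depends continuously on $\x\in W$ and is never identically zero. For a dense set of $\x$
it defines $E_\x$, and hence has no zero in any component. A non-zero affine function
changes sign near each of its zeros, so the same holds for all $\x\in W$. Therefore its
sign on each component is independent of $\x\in W$.
\end{proof}

The next lemma turns each split into a step function on the set
$\mathcal O=\R^n\setminus\V_\R(h)$.

\begin{lemma}\label{le:index}
For every $H\in\cH$ there are an integer $\mu_H\ge1$ and a locally constant function
\[
  \nu_H:\mathcal O\to\left\{-\tfrac{\mu_H}2,\,-\tfrac{\mu_H}2+1,\,\ldots,\,\tfrac{\mu_H}2\right\}
\]
with the following properties.
\begin{enumerate}
\item The values of $\nu_H$ on the two sides of $Z$ at a point $\x\in Z$ differ by one if
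$\x$ induces $H$, and they agree otherwise.
\item $\nu_H(-\x)=-\nu_H(\x)$ for all $\x\in\mathcal O$.
\item $\nu_H=\mu_H/2$ on $K_H\cap\mathcal O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_H$ be the union of those connected components of $M$ that induce $H$. Since $K_H$
is open and $\pi^{-1}(Z)$ is dense, no tangent space of $M_H$ meets $K_H$. We co-orient
$M_H$ by declaring the vectors of $K_H$ positive. As $\dim B\le n-3$, the space
$\R^n\setminus B$ is simply connected. Hence the signed intersection number of a path in
this space with the properly immersed hypersurface $M_H$ depends only on its endpoints.
This defines, up to an additive constant, a locally constant function $\nu_H$ on
$\mathcal O$ that satisfies (1) and whose values differ by integers.

The map $\x\mapsto-\x$ preserves $M_H$, because $E_{-\x}=E_\x$, and it reverses the
co-orientation. So $\nu_H(\x)+\nu_H(-\x)$ is constant, and we normalize $\nu_H$ by (2).

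Let $\bv\in K_H\cap\mathcal O$. For generic $\x$, the line $\x+\R\bv$ meets $\V_\R(h)$
only in $Z$, and $\nu_H(\x+t\bv)$ is non-decreasing in $t$. Since $\nu_H$ is constant on
open rays from the origin, its limits for $t\to\pm\infty$ are $\pm\nu_H(\bv)$. Hence
$|\nu_H|\le\nu_H(\bv)$ everywhere. So the integer $\mu_H=\nu_H(\bv)-\nu_H(-\bv)$ does not
depend on $\bv$. It is positive because $\nu_H$ is not constant.
\end{proof}

We call a split $H$ \emph{simple} if $\mu_H=1$.

\begin{example}
For $f=z_1\cdots z_n$, the $E_\x$ are the coordinate hyperplanes, and they induce $n$
simple splits. For $f=z_1^2-z_2^2-z_3^2$, the $E_\x$ are all the tangent planes of the
light cone. They induce a single split, with $\mu_H=2$. The function $\nu_H$ equals $\pm1$
inside the two halves of the cone and $0$ outside.
\end{example}

\section{The number of components of the complement}\label{se:count}

In the next three lemmas we keep the assumptions of Section~\ref{se:structure}. Let $s$
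be the number of simple splits, and put $c=(2n+1)^n$. We first bound the number of the
other splits.

\begin{lemma}\label{le:plane}
Let $\Pi\subseteq\R^n$ be a two-dimensional linear subspace, and let $e$ be the number of
non-simple splits $H$ with $K_H\cap\Pi\neq\emptyset$. Then $s+2e\le d$.
\end{lemma}

\begin{proof}
The cones $K_H$ are open, so we may take $\Pi$ generic. By \eqref{eq:dim}, the unit circle
of $\Pi$ then contains at most $2d$ zeros of $h$, all in $Z$. At each of them at most one
function $\nu_H$ jumps, and it jumps by one. By Lemma~\ref{le:index}(2), the total
variation of $\nu_H$ around the circle is at least $4|\nu_H(\x)|$ for each
$\x\in\Pi\cap\mathcal O$. So it is at least $2$ if $H$ is simple, and at least $2\mu_H\ge4$
for each of the $e$ other splits. Hence $2s+4e\le2d$.
\end{proof}

\begin{lemma}\label{le:splits}
We have $|\cH|\le s+c(d-s)$. If $n\le3$, then $|\cH|\le d$.
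\end{lemma}

\begin{proof}
Choose one point in each component, and let $P$ be the set of these points. Let
$\p_0,\ldots,\p_r\in P$ span a simplex $\Delta$ of maximal volume in the affine hull of
$P$. We claim that every $K_H$ contains one of the at most $c$ vectors
\[
  \bv \ = \ \sum_{j=1}^r k_j(\p_j-\p_0) , \qquad k_j\in\{-n,\ldots,n\} .
\]
This is clear if $H$ separates some $\p_j$ from $\p_0$. Otherwise $H$ separates all
vertices of $\Delta$ from some point $\q=\p_0+\sum_j q_j(\p_j-\p_0)$ of $P$. Maximality of
$\Delta$ gives $|q_j|\le1$. With $k_j=\lceil-nq_j\rceil$ we have $0\le q_j+k_j/n<1/n$, so
that $\q+\bv/n\in\Delta$. Thus $\bv$ or $-\bv$ lies in $K_H$. Applying
Lemma~\ref{le:plane} to one plane through each of these vectors proves the first bound.

For $n=2$, apply Lemma~\ref{le:plane} to $\Pi=\R^2$. For $n=3$, take a non-zero linear
function $\xi$, with maximum and minimum on $P$ at $\p^+$ and $\p^-$. If $K_H$ does not meet
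$\ker\xi$, then $\xi$ has constant sign on $K_H$, and therefore $H$ separates $\p^+$ from
$\p^-$. So every $K_H$ meets $\ker\xi$ or a fixed plane containing $\p^+-\p^-$. By
Lemma~\ref{le:plane}, there are at most $d-s$ non-simple splits.
\end{proof}

Counting the regions of $|\cH|$ hyperplanes would now lose a factor $c^n$. The following
lemma avoids this loss. Let $\cS$ be the family of $n$-element subsets of $\cH$ that are
shattered by the sign vectors of the components.

\begin{lemma}\label{le:bezout}
We have $\displaystyle\sum_{S\in\cS}\ \prod_{H\in S}\mu_H \ \le \ \binom dn$.
\end{lemma}

\begin{proof}
Fix $\ba\in\mathcal O$. For $(t_1,\ldots,t_n)\in\R^n$, consider the system
\begin{equation}\label{eq:system}
  h(\z+t_1\ba) \ = \ \cdots \ = \ h(\z+t_n\ba) \ = \ 0 .
\end{equation}
A real solution $\x$ with $\x+t_j\ba\notin Z$ for some $j$ lies in
$(\V_\R(h)\setminus Z)+\R\ba$. This semialgebraic set has dimension at most $n-1$, and each
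of its points solves \eqref{eq:system} for only finitely many $(t_1,\ldots,t_n)$. So we can
fix distinct $t_1,\ldots,t_n$ such that every real solution satisfies $\x+t_j\ba\in Z$ for
all $j$.

The divided difference of $t\mapsto h(\z+t\ba)$ at $t_1,\ldots,t_j$ has degree $d-j+1$ in
$\z$ for $j\le d+1$. These divided differences, for $1\le j\le n$, have the same common zeros
as \eqref{eq:system}. If $d<n$, then one of them is a non-zero constant. In every case,
\eqref{eq:system} has at most
\begin{equation}\label{eq:bezout}
  d(d-1)\cdots(d-n+1) \ = \ n!\binom dn
\end{equation}
isolated solutions.

Now let $(H_1,\ldots,H_n)$ be an ordering of a set in $\cS$. For each $j$, let $l_j$ be one
of the $\mu_{H_j}$ midpoints between consecutive elements of
$\{-\mu_{H_j}/2,\ldots,\mu_{H_j}/2\}$. We construct a solution from these data. Let
$F_j^\pm$ be the closure of $\{\x\in\mathcal O:\pm(\nu_{H_j}(\x)-l_j)>0\}$. The two sets
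cover $\R^n$, and $\pm K_{H_j}\subseteq F_j^\pm$ by Lemma~\ref{le:index}. The continuous function
\[
  \delta_j \ = \ \dist(\,\cdot\,,F_j^-)-\dist(\,\cdot\,,F_j^+)
\]
satisfies $\pm\delta_j\ge0$ on $F_j^\pm$, and its zero set is $F_j^+\cap F_j^-$.

For each $\sigma\in\{-1,1\}^n$, choose a point $\p_\sigma$ in a component whose signs at
$H_1,\ldots,H_n$ are $\sigma$. Let $\Phi:[-1,1]^n\to\R^n$ be the map that is affine in each
variable and satisfies $\Phi(\sigma)=\p_\sigma-\p_{-\sigma}$. By convexity, it maps the
facet where the $j$-th coordinate is $\pm1$ to a compact subset of the open cone
$\pm K_{H_j}$. For large $R$, the same holds for $R\Phi+t_j\ba$. Applying
Proposition~\ref{pr:miranda} to the functions $\delta_j(R\Phi+t_j\ba)$, we obtain
$\x\in\R^n$ with
\[
  \x+t_j\ba \ \in \ F_j^+\cap F_j^- \qquad \text{for } 1\le j\le n .
\]

Since $\nu_{H_j}$ is locally constant on $\mathcal O$, the point $\x$ solves
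\eqref{eq:system}. Hence $\x+t_j\ba\in Z$. By Lemma~\ref{le:index}(1), this point induces
the split $H_j$, and $l_j$ is the mean of the two adjacent values of $\nu_{H_j}$. So $\x$
determines all $H_j$ and $l_j$. Moreover, the hyperplanes $E_{\x+t_j\ba}$ realize all $2^n$
sign patterns. Their normals are therefore independent, and so are the gradients
$\nabla h(\x+t_j\ba)$. Thus $\x$ is an isolated solution in $\C^n$.

We have found $n!\sum_{S\in\cS}\prod_{H\in S}\mu_H$ distinct isolated solutions, and the
claim follows from \eqref{eq:bezout}.
\end{proof}

We can now determine the maximal number of components.

\begin{thm}\label{th:count}
Let $f\in\C[z_1,\ldots,z_n]$ be tame of degree $d$, and let $n\le3$ or
$d\ge(2n+1)^{n^2}$. Then
\[
  N(f) \ \le \ \sum_{k=0}^n\binom dk ,
\]
and this bound is attained. If equality holds and $d\ge n$, then $\init(f)$ is a scalar
multiple of a product of real linear forms.
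\end{thm}

\begin{proof}
For generic real $\ba_j$ and $c_j$, the tame polynomial
$\prod_{j=1}^d(\langle\ba_j,\z\rangle+ic_j)$ has a generic hyperplane arrangement as its
imaginary projection, and so it attains the bound \cite[Theorem 4.4]{jtw}.

For the other assertions, we first reduce to the case that $\init(f)$ is immersed. Write
$f=\prod_jf_j$ with all $\init(f_j)$ immersed. By convexity, the components for $f$ are the
non-empty sets $\bigcap_jC_j$, where $C_j$ is a component for $f_j$. Replace each $f_j(\z)$
by $f_j(A_j\z)$, with generic real matrices $A_j$ near the identity. This replaces $C_j$ by
$A_j^{-1}C_j$, so non-empty intersections stay non-empty and $N(f)$ does not decrease. The
initial forms become pairwise coprime, so their product is immersed. Whether they split
into real linear factors is not affected.

We may assume $N(f)\ge2$. By Lemma~\ref{le:separate} and Proposition~\ref{pr:pajor}, there
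are at least $N(f)$ shattered subsets of $\cH$. None has more than $n$ elements, so
\begin{equation}\label{eq:pajor}
  N(f) \ \le \ |\cS|+b_{n-1}(|\cH|) .
\end{equation}
In Lemma~\ref{le:bezout}, at most $\binom sn$ summands equal one, and the others are at
least two. Since $s\le d$, we have $\binom sn\le\frac sd\binom dn$, and therefore
\begin{equation}\label{eq:top}
  |\cS| \ \le \ \frac12\binom dn+\frac12\binom sn \ \le \
  \binom dn-\frac{d-s}{2d}\binom dn .
\end{equation}
If $n\le3$, then $|\cH|\le d$. So $N(f)\le b_n(d)$, and for $d\ge n$ equality forces $s=d$.

Now let $d\ge c^n$. By Lemma~\ref{le:splits}, we have $|\cH|\le d+c(d-s)$ and $|\cH|\le cd$.
Since $b_{n-1}(t)-b_{n-1}(t-1)=b_{n-2}(t-1)\le t^{n-2}$ for integers $t\ge1$, it follows that
\[
  b_{n-1}(|\cH|) \ \le \ b_{n-1}(d)+c(d-s)(cd)^{n-2} .
\]
With \eqref{eq:pajor}, \eqref{eq:top} and $\binom dn\ge(d/n)^n$, this gives
\[
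  N(f) \ \le \ b_n(d)-(d-s)\,d^{n-2}\left(\frac d{2n^n}-c^{n-1}\right) .
\]
The last factor is positive, because $c>2n^n$. Again $N(f)\le b_n(d)$, and equality forces $s=d$.

Finally, let $s=d$. By the proof of Lemma~\ref{le:plane}, the form $h$ has $d$ real zeros on
a generic real projective line. By continuity, $t\mapsto h(\x+t\bv)$ has only real roots for
all $\x\in\R^n$ and $\bv\in\mathcal O$. Hence $\I(h)\subseteq\V_\R(h)$. By
\cite[Theorem 3.5]{jt}, a form with this property is a scalar multiple of a product of
real linear forms.
\end{proof}

\begin{example}
An extremal polynomial need not itself be a product of affine-linear polynomials. Let
$d\ge2$, and add a constant $\varepsilon$ to the product $\prod_j(\langle\ba_j,\z\rangle+ic_j)$
used above. This changes neither $h$ nor $g$, so the $d$ hyperplanes stay in
$\overline{\I(f)}$. Choose a closed ball in each region of the arrangement. The product is
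bounded away from zero as long as $\Im(\z)$ lies in one of these balls. So all $b_n(d)$
components survive for small $\varepsilon$.
\end{example}

The same argument gives a bound in terms of the Newton polytope, for all $n$ and $d$. Call
$Q\subseteq\R_{\ge0}^n$ \emph{down-closed} if $\alpha\in Q$ and $0\le\beta\le\alpha$ imply
$\beta\in Q$.

\begin{cor}\label{co:newton}
Let $f$ have degree $d$, and let $\init(f)$ be immersed, with exponents in a down-closed
polytope $Q$. Then
\[
  N(f) \ \le \ \vol(Q)+b_{n-1}(cd) \ = \ \vol(Q)+O_n(d^{n-1}) .
\]
\end{cor}

\begin{proof}
All translates of $h$ have their exponents in $Q$. After a generic translation of $\z$, the
at least $n!\,|\cS|$ isolated solutions of \eqref{eq:system} lie in $(\C^*)^n$. Hence
$|\cS|\le\vol(Q)$, and the claim follows from \eqref{eq:pajor} and Lemma~\ref{le:splits}.
\end{proof}

\section{Convexity in higher codimension}\label{se:codim}

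Let $\Omega\subseteq\R^n$ be open and convex, and let $V$ be a closed analytic subset of
$\R^n+i\Omega$ of pure codimension $k+1$. We put $\I(V)=\Im(V)\subseteq\Omega$. The proof of
convexity in \cite{jtw} applies Bochner's Tube Theorem to $1/f$. We use Stokes' formula on
$V$ instead. The fibers of $\Im$ are not compact, and we deal with this by Gaussian
factors, an idea taken from the approximation theorem of Baouendi and Treves \cite{batr}.

\begin{thm}\label{th:winding}
Let $L\subseteq\R^n$ be an affine subspace of dimension $k+1$, and let $\gamma$ be a reduced
$k$-cycle in $L$ that bounds a singular chain $\Gamma$ in $\Omega\setminus\I(V)$. Then the
winding number of $\gamma$ vanishes at every point of $L\cap\I(V)$.
\end{thm}

\begin{proof}
Let $m=n-k-1$ be the dimension of $V$. If $m=0$, then $L=\R^n$ and the claim is clear, so
let $m\ge1$. After a real linear change of coordinates and a translation, we have
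$\z=(\z',\z'')\in\C^m\times\C^{k+1}$ and $L=\{\y'=0\}$. Let $w(\y'')$ be the winding number
of $\gamma$, and suppose that
\[
  \Sigma \ = \ \{\z\in V \, : \, \y'=0, \ w(\y'')\neq0\}
\]
is not empty. The set $\{w\neq0\}\cup|\gamma|$ is compact and contained in $\Omega$, and
$|\gamma|$ avoids $\I(V)$. So $\Sigma$ is closed in $\C^n$, is open in $V\cap\{\y'=0\}$, and has
bounded imaginary part.

\smallskip\noindent
\emph{Step 1: a good fiber.}
For $\ba\in\R^m$, the fiber $\Sigma_\ba=\Sigma\cap\{\z'=\ba\}$ is a closed analytic subset of
$\C^{k+1}$ with bounded imaginary part. For every $\bb$, the function
$|\exp(-(\z''-\bb)^2)|$ attains its maximum on each irreducible component of $\Sigma_\ba$. By
the maximum principle, all functions $(\z''-\bb)^2$ are constant on that component, so it is
a point. Thus $\Sigma_\ba$ is discrete.

Consequently, each point of $\Sigma$ has a neighborhood in $V$ which the projection
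$\z\mapsto\z'$ makes a finite branched covering of an open subset of $\C^m$. In particular,
the projection of $\Sigma$ is open in $\R^m$. Countably many such neighborhoods cover $\Sigma$,
and their branch loci meet $\R^m$ in sets of measure zero. After a real translation, we may
therefore assume that $\Sigma_0\neq\emptyset$ and that $V$ is a graph over $\z'$ near every
point of $\Sigma_0$.

\smallskip\noindent
\emph{Step 2: a phase function.}
For generic $\bb\in\C^{k+1}$, the function $\Re(\z''-\bb)^2$ is injective on the countable set
$\Sigma_0$. Let $\z_0$ be the point where it attains its minimum, and put
$q(\z'')=(\z''-\bb)^2-(\z_0''-\bb)^2$. Choose a small neighborhood
\[
  G \ = \ \{(\z',\zeta(\z')) \, : \, |\x'|<r, \ |\y'|<r\}
\]
of $\z_0$ in $V$, with $r<1$, such that the graph $\zeta$ extends past $\overline G$ in $V$ and
$w(\y'')$ has a constant value $w_0\neq0$ on $\overline G$. Let $\ell(\z')$ be the linear part of
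$q(\zeta(\z'))$ at $0$, and define
\[
  \Psi(\z) \ = \ q(\z'')-\ell(\z')+A\,(\z')^2 , \qquad
  \theta(\z') \ = \ \Psi(\z',\zeta(\z')) .
\]
Then $\theta$ and its differential vanish at $0$. For $A=1$, the part of $\Sigma\setminus G$ on
which $\Re\Psi\le0$ is compact and does not meet $\{\x'=0\}$. Also, $\Re\Psi\to\infty$ when
$|\x|\to\infty$ and $\y$ stays bounded. So we can fix a large $A$ and $0<\kappa<r^2$ such that
\begin{equation}\label{eq:phase}
  \Re\Psi>\kappa \ \text{ on } \Sigma\setminus G , \qquad
  \Re\theta(\x')\ge|\x'|^2 \ \text{ for real } \x' \text{ with } |\x'|\le r .
\end{equation}

\smallskip\noindent
\emph{Step 3: an upper bound from Stokes' formula.}
Let $D\subseteq\Omega$ be a compact convex set whose interior $D^\circ$ contains $|\Gamma|$ and
$\Im(\overline G)$. Choose $R$ so large that $|\x|<R$ on $G$, and that $\Re\Psi\ge1$ whenever
$|\x|\ge R$ and $\y\in D$. Let $\chi(\x)$ be smooth, compactly supported and equal to $1$ for
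$|\x|\le R$. The set $Y=\Im(V\cap(\supp\chi+iD))$ is compact and disjoint from $|\Gamma|$.

Subdivide $\Gamma$ finely and replace its simplices by affine ones with the same vertices. This
gives a polyhedral chain $\Gamma_1$ in $D^\circ\setminus Y$ whose boundary lies in $L$ and has
winding number $w$ near $L\cap Y$. Let $\Gamma_0$ be the polyhedral chain in $L\cap D^\circ$ with
the same boundary. Its multiplicity near $L\cap Y$ is $w$.

Convolve the closed current $\Gamma_0-\Gamma_1$ with a product $\rho(\y')\tilde\rho(\y'')$ of
smooth probability densities supported in balls of radius $\varepsilon$. For small $\varepsilon$,
the result is a closed smooth $m$-form $\alpha$, compactly supported in $D^\circ$, with
\[
  \alpha \ = \ \pm\,w(\y'')\,\rho(\y')\,dy_1\wedge\cdots\wedge dy_m
  \qquad \text{at the points of } Y .
\]
By \eqref{eq:phase} and compactness, we can fix $\varepsilon<r$ so small that two further
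conditions hold. First, $\chi\alpha$ vanishes on $V$ outside $G\cup\{\Re\Psi>\kappa\}$. Second,
$\Re\theta(\x'+i\y')>\kappa$ for $|\x'|=r$ and $|\y'|\le\varepsilon$.

Since $m<n$, the Poincar\'e lemma with compact supports gives $\alpha=d\beta$ with $\beta$
compactly supported in $D^\circ$. The holomorphic $m$-form
$\omega_\lambda=e^{-\lambda\Psi}dz_1\wedge\cdots\wedge dz_m$ is closed on the smooth locus of $V$.
By Lelong's theorem and the choice of $R$, as $\lambda\to\infty$,
\begin{equation}\label{eq:stokes}
  \int_V\chi\,\alpha\wedge\omega_\lambda \ = \
  -\int_Vd\chi\wedge\beta\wedge\omega_\lambda \ = \ O(e^{-\lambda}) .
\end{equation}

\smallskip\noindent
\emph{Step 4: the contribution of $\z_0$.}
By the first condition on $\varepsilon$, the left side of \eqref{eq:stokes} equals
\[
  \pm\,w_0\int\rho(\y')\int_{|\x'|<r}e^{-\lambda\theta(\x'+i\y')}\,d\x'\,d\y'
  +O(e^{-\kappa\lambda}) .
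\]
By Cauchy's theorem and the second condition, replacing $\y'$ by $0$ changes the inner integral
by $O(e^{-\kappa\lambda})$, uniformly for $|\y'|\le\varepsilon$. Let $\theta_2$ be the quadratic
part of $\theta$. Rescaling $\x'$, we obtain from \eqref{eq:phase} and dominated convergence that
\[
  \lim_{\lambda\to\infty}\lambda^{m/2}\int_V\chi\,\alpha\wedge\omega_\lambda \ = \
  \pm\,w_0\int_{\R^m}e^{-\theta_2(\x')}\,d\x' .
\]
The real part of $\theta_2$ is positive definite, so the square of the last integral is
$\pi^m/\det\theta_2\neq0$. This contradicts \eqref{eq:stokes}.
\end{proof}

\begin{cor}\label{co:convex}
\begin{enumerate}
\item The set $\Omega\setminus\overline{\I(V)}$ is $k$-convex.
\item If $V$ is a hypersurface, then every path component of $\Omega\setminus\I(V)$ is convex.
In particular, for every polynomial $f$, the set $\R^n\setminus\I(f)$ has finitely many
connected components, and they are convex.
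\end{enumerate}
\end{cor}

\begin{proof}
(1) Let a cycle $\gamma$ in $L$ bound a chain $\Gamma$ in the open set
$\Omega\setminus\overline{\I(V)}$. Its winding number vanishes outside the convex set $\Omega$.
Suppose that it is non-zero at some $\p\in L\cap\overline{\I(V)}$. Translating $L$, $\gamma$ and
$\Gamma$ by $\q-\p$, with $\q\in\I(V)$ close to $\p$, contradicts Theorem~\ref{th:winding}. So
$\gamma$ bounds in $(L\cap\Omega)\setminus\overline{\I(V)}$.

(2) If a path in $\Omega\setminus\I(V)$ joins $\p$ and $\q$, then Theorem~\ref{th:winding} shows that
the segment between them avoids $\I(V)$. For a polynomial, $\R^n\setminus\I(f)$ is semialgebraic,
so its connected components are path connected and finite in number.
\end{proof}

\begin{remark}
The index $k$ cannot be lowered: for $k\ge1$ and $V=\{\z''=0\}$, the complement of $\I(V)$ is not
$(k-1)$-convex. Amoebas and lifted coamoebas are the periodic special cases of
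Corollary~\ref{co:convex}(1). They are the imaginary projections of the preimages of a subvariety
of $(\C^*)^n$ under $\z\mapsto\exp(-i\z)$ and $\z\mapsto\exp(\z)$, respectively.
\end{remark}

\section{Open questions}\label{se:open}

We have not proved the bound of Theorem~\ref{th:count} for polynomials that are not tame. We
expect it to hold for all polynomials once $d$ is large in terms of $n$. Our argument breaks down
in Section~\ref{se:structure}. Along a multiple factor of $\init(f)$, the limit \eqref{eq:local}
is constant. Along a cuspidal edge, two sheets with the same co-orientation end together, so the
construction of $\nu_H$ fails.

For $n\ge4$, the maximal number of components in small degree is not determined here, and we have
not tried to optimize the threshold $(2n+1)^{n^2}$. It also remains to find the exact maximum for
a given Newton polytope.

\begin{thebibliography}{99}

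\bibitem{ab} K.~Adiprasito and F.~Babaee. Convexity of complements of tropical varieties, and
approximations of currents. \emph{Math. Ann.} 373 (2019), 237--251.

\bibitem{batr} M.~S.~Baouendi and F.~Treves. A property of the functions and distributions
annihilated by a locally integrable system of complex vector fields. \emph{Ann. of Math.} 113
(1981), 387--421.

\bibitem{bernstein} D.~N.~Bernstein. The number of roots of a system of equations.
\emph{Funct. Anal. Appl.} 9 (1975), 183--185.

\bibitem{bt} N.~A.~Bushueva and A.~K.~Tsikh. On amoebas of algebraic sets of higher codimension.
\emph{Proc. Steklov Inst. Math.} 279 (2012), 52--63.

\bibitem{fgs} A.~Fabiano, J.~Guenot and J.~Silipo. Bochner transforms, perturbations and amoebae
of holomorphic almost periodic mappings in tube domains. \emph{Complex Var. Elliptic Equ.} 52
(2007), 709--739.

\bibitem{fpt} M.~Forsberg, M.~Passare and A.~Tsikh. Laurent determinants and arrangements of
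hyperplane amoebas. \emph{Adv. Math.} 151 (2000), 45--70.

\bibitem{gst} S.~Gardoll, M.~Sayyary Namin and T.~Theobald. Imaginary projections: complex versus
real coefficients. arXiv:2107.08841.

\bibitem{gromov} M.~Gromov. Sign and geometric meaning of curvature.
\emph{Rend. Sem. Mat. Fis. Milano} 61 (1991), 9--123.

\bibitem{henriques} A.~Henriques. An analogue of convexity for complements of amoebas of varieties
of higher codimension, an answer to a question asked by B.~Sturmfels. \emph{Adv. Geom.} 4 (2004),
61--73.

\bibitem{hormander} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators II}.
Springer, 1983.

\bibitem{jt} T.~J\"orgens and T.~Theobald. Hyperbolicity cones and imaginary projections.
\emph{Proc. Amer. Math. Soc.} 146 (2018), 4105--4116. arXiv:1703.04988.

\bibitem{jtw} T.~J\"orgens, T.~Theobald and T.~de Wolff. Imaginary projections of polynomials.
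\emph{J. Symbolic Comput.} 91 (2019), 181--199. arXiv:1602.02008.

\bibitem{kulpa} W.~Kulpa. The Poincar\'e--Miranda theorem. \emph{Amer. Math. Monthly} 104 (1997),
545--550.

\bibitem{kummer} M.~Kummer. On the connectivity of the hyperbolicity region of irreducible
polynomials. arXiv:1704.04388.

\bibitem{lelong} P.~Lelong. Int\'egration sur un ensemble analytique complexe.
\emph{Bull. Soc. Math. France} 85 (1957), 239--262.

\bibitem{ns} M.~Nisse and F.~Sottile. Higher convexity of coamoeba complements.
\emph{Bull. Lond. Math. Soc.} 47 (2015), 853--865.

\bibitem{pajor} A.~Pajor. \emph{Sous-espaces $\ell_1^n$ des espaces de Banach}. Hermann, 1985.

\bibitem{rashkovskii} A.~Rashkovskii. A remark on amoebas in higher codimensions. arXiv:0801.0522.

\end{thebibliography}

\end{document}
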